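\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\rt}{\varrho}
\newcommand{\X}{\mathbf{X}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ceff}{\mathcal{C}_{\mathrm{eff}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[2]{\langle #1\rangle_{#2}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\title[Once-reinforced random walks on trees]{Once-reinforced random walks on trees:\\ arbitrary weights and the critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Collevecchio, Kious and Sidoravicius gave a criterion for the recurrence or transience of generalized once-reinforced random walks on trees. It applies away from criticality, and requires the initial and reinforced weights to be comparable. We show that it is false without a condition on the weights, and we replace it by an explicit sharp criterion which holds for all trees and all weights. Under one half of their condition we also settle the critical case: the walk is transient if and only if an explicit electrical network is. For the usual once-reinforced random walk with parameter $\delta$, this network has conductances $|e|^{1-\delta}$.
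\end{abstract}

\maketitle

This paper is about the recurrence and transience of random walks on trees in which each edge changes its weight once, when it is first crossed. We attach to the tree and its weights a deterministic number $RT^*$, and prove that the walk is recurrent if $RT^*<1$ and transient if $RT^*>1$. Nothing is assumed about the tree or the weights. For a large class of weights, including those of the once-reinforced random walk (ORRW), we also give an explicit necessary and sufficient condition for transience.

The ORRW goes back to Davis \cite{Dav}. Durrett, Kesten and Limic \cite{DKL} showed that it is always transient on regular trees, and Kious and Sidoravicius \cite{KS} found trees of polynomial growth on which it has a phase transition. For recent progress on graphs with cycles, see \cite{CT,EK}.

The closest work to ours is that of Collevecchio, Kious and Sidoravicius \cite{CKS}. They proved that the critical parameter of the ORRW on any tree is the branching-ruin number of that tree. They deduced this from a criterion for general weights: a number $RT$, built from ruin probabilities, gives recurrence if $RT<1$, and transience if $RT>1$ and the weights satisfy a comparability condition. This condition makes a certain percolation quasi-independent, and they expected the criterion to fail without quasi-independence. For the critical ORRW they gave sufficient conditions for either behavior, with a gap between them. Their method has since been applied to random conductances, excited walks and the true self-avoiding walk \cite{CHuK,LN,MN,Ng}. To our knowledge, neither the case of arbitrary weights nor the critical case has been resolved.

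We work with the local times of the first excursion from the root. They form a Markov chain indexed by the tree, as is usual in arguments of Ray--Knight type (see \cite{BS} for excited walks on trees). If the reinforcement is strong, the expected number of visited vertices comes mostly from rare events on which some local time is very large. The number $RT^*$ measures what remains of the first moment once these events are discarded.

\section{The model}

\subsection{Notation}
Let $\G=(V,E)$ be an infinite, locally finite tree with root $\rt$. We write $|v|$ for the distance from $v$ to $\rt$, and $u\le v$ if $u$ lies on the path from $\rt$ to $v$. The last common ancestor of $v$ and $v'$ is $v\wedge v'$. An edge $e$ has endpoints $e^-<e^+$. We put $|e|=|e^+|$ and $E_n=\{e:|e|=n\}$, and write $g\le e$ if $g^+\le e^+$. A function of $e$ is also regarded as a function of $e^+$.

A \emph{ray} is an infinite self-avoiding path from $\rt$, given by its edges $e_1,e_2,\dots$. A \emph{cutset} is a set of edges containing exactly one edge of each ray, and $\Pi$ is the set of cutsets.

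\subsection{Definition of the model}
Each edge $e$ has an initial weight $w_e\in(0,\infty)$ and a reinforced weight $\delta_e\in(0,\infty)$. Its current weight is $w_e$ until it is first crossed, and $\delta_e$ afterwards. The \emph{generalized once-reinforced random walk} (GORW) $\X=(X_n)$ starts at $\rt$, and at each step crosses an incident edge chosen with probability proportional to its current weight. The ORRW with parameter $\delta$ is the case $w_e=1$, $\delta_e=\delta$.

Let $T=\inf\{n>0:X_n=\rt\}$. The walk is \emph{transient} if $\bP(T=\infty)>0$, and \emph{recurrent} otherwise. Set
\[
a_e=\frac1{w_e},\qquad r_e=\frac1{\delta_e},\qquad A(e)=\sum_{g\le e}a_g,\qquad R(e)=\sum_{g\le e}r_g .
\]
As in \cite{CKS}, let $\psi(e)=1$ if $|e|=1$, and
\[
\psi(e)=\frac{R(e^-)}{R(e^-)+a_e}\ \text{ if }|e|\ge2,\qquad \Psi(e)=\prod_{g\le e}\psi(g).
\]
We also write $S(e)=-\log\Psi(e)$. Along a given path $e_1,e_2,\dots$ from the root, $a_n,r_n,R_n$ stand for $a_{e_n},r_{e_n},R(e_n)$.

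Until time $T$ the walk stays in one of the finitely many branches at $\rt$. It is therefore transient if and only if the walk on one of these branches is. The criteria below decompose over the branches in the same way. So \emph{we assume from now on that $\rt$ has a single child $o$}. The numerical bounds on $\bP(T=\infty)$ refer to this case, while the statements about recurrence and transience hold for all trees.

\section{Main results}

\subsection{The ORRW for every value of the parameter}

\begin{theorem}\label{th:orrw}
For every tree $\G$ and every $\delta\in(0,\infty)$, the ORRW with parameter $\delta$ is transient if and only if the electrical network on $\G$ with conductances $|e|^{1-\delta}$ is transient. In particular, on a spherically symmetric tree it is transient if and only if $\sum_n n^{\delta-1}/|E_n|<\infty$.
\end{theorem}

This sharpens \cite[Theorem 1]{CKS} and closes the gap in \cite[Proposition 3]{CKS}. For instance, on a spherically symmetric tree with $|E_n|\asymp n^b(\log n)^c$ and $b>0$, the critical walk is transient exactly when $c>1$. The range $0\le c\le1$ is not covered in \cite{CKS}. It contains the trees of \cite{KS}, for which $c=0$.

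\subsection{The sharp criterion for arbitrary weights}
The criterion of \cite[Theorem 5]{CKS} uses
\[
RT=\sup\Big\{\lambda>0:\ \inf_{\pi\in\Pi}\sum_{e\in\pi}\Psi(e)^\lambda>0\Big\},
\]
with $\sup\emptyset=0$. It states that $\X$ is recurrent if $RT<1$, and transient if $RT>1$ and, for some $K<\infty$,
\begin{equation}\label{eq:cks}
K^{-1}R(e)\le A(e)\le K R(e)\qquad\text{for all }e\in E.
\end{equation}

To remove this condition, we extend $\Psi$ from edges to probability measures on edges. Let $p$ be a finitely supported probability measure on the edges of a path $e_1,e_2,\dots$ from the root, and let $e_N$ be the last edge in its support. Write $p_n=p(e_n)$. For $n\le N$, set
\[
s_n=\sum_{k\ge n}p_k,\qquad R^p_n=\sum_{k=1}^n\frac{r_k}{s_k},\qquad
\psi^p_n=\frac{s_nR^p_{n-1}}{s_nR^p_{n-1}+a_n}\quad(n\ge2),
\]
and $\psi^p_1=1$. Thus $\psi_n^p$ is the value that $\psi(e_n)$ takes when both weights of each edge $e_k$ are multiplied by $s_k$. Define
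\begin{equation}\label{eq:Psip}
\Psi(p)=\prod_{n=1}^N(\psi_n^p)^{s_n},\qquad
S(p)=-\log\Psi(p)=\sum_{n=2}^Ns_n\log\Big(1+\frac{a_n}{s_nR^p_{n-1}}\Big).
\end{equation}
If $p$ is the unit mass at $e$, then $\Psi(p)=\Psi(e)$.

\begin{definition}
A function $f:E\to[0,1]$ is a \emph{soft cutset} if every ray carries a finitely supported probability measure $p$ such that
\begin{equation}\label{eq:soft}
\prod_e f(e)^{p(e)}\ge\Psi(p),
\end{equation}
where $0^0=1$. Let $\Pi^*$ be the set of soft cutsets, and put
\[
H_\lambda=\inf_{f\in\Pi^*}\sum_{e\in E}f(e)^\lambda,\qquad RT^*=\sup\{\lambda>0:H_\lambda>0\}.
\]
\end{definition}

If $\pi$ is a cutset, then $\Psi\one_\pi$ is a soft cutset. Hence $RT^*\le RT$ and $H_\lambda\le1$. Here is our main result.

\begin{theorem}\label{th:main}
Let $\X$ be any GORW on any infinite, locally finite tree. If $RT^*<1$ then $\X$ is recurrent, and if $RT^*>1$ then $\X$ is transient. More precisely, for every $\lambda>1$ there is $c_\lambda>0$, depending only on $\lambda$, such that
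\begin{equation}\label{eq:main}
c_\lambda H_\lambda\le\bP(T=\infty)\le H_1 .
\end{equation}
\end{theorem}

The next statement shows that Theorem \ref{th:main} contains the criterion of \cite{CKS}, and extends its range of validity.

\begin{proposition}\label{prop:compare}
Suppose that, for some $K\ge1$ and $\eta\in[0,1/4]$,
\begin{equation}\label{eq:eta}
A(e)\le\big(K+\eta S(e)\big)R(e)\qquad\text{for all }e\in E.
\end{equation}
Then $RT/(1+5\eta)\le RT^*\le RT$. In particular, if for every $\eta>0$ condition \eqref{eq:eta} holds with some $K$, then $RT^*=RT$, and $RT>1$ implies transience.
\end{proposition}

In general the two numbers differ. We compute both when the reinforcement grows with the distance to the root.

\begin{corollary}\label{cor:growing}
Let $\gamma\in(0,1]$ and $b,\delta\in(0,\infty)$. Let $\G$ be spherically symmetric with $\log|E_n|\sim bn^\gamma$, and take $w_e=1$ and $\delta_e=\delta|e|^\gamma$.
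\begin{enumerate}
\item If $\gamma<1$, then $RT^*=b\gamma/\delta=(1-\gamma)RT$. The walk is transient if $\delta<b\gamma$ and recurrent if $\delta>b\gamma$.
\item If $\gamma=1$, then $RT^*=b/\log(1+\delta)$ and $RT=\infty$. The walk is transient if $\log(1+\delta)<b$ and recurrent if $\log(1+\delta)>b$.
\end{enumerate}
\end{corollary}

For example, on the binary tree the walk with $w_e=1$ and $\delta_e=2|e|$ is recurrent although $RT=\infty$. This confirms the failure predicted in \cite{CKS}. In case (1) we have $A(e)/R(e)\sim\gamma S(e)$. So for \emph{every} $\eta>0$ there is a recurrent walk which satisfies \eqref{eq:eta} and has $RT>1$. The growth allowed for $A/R$ in the last assertion of Proposition \ref{prop:compare} is therefore optimal.

\subsection{The exact criterion}
Following \cite{L92,CKS}, let $c(e)=1$ if $|e|=1$, and $c(e)=\Psi(e)/(1-\psi(e))$ otherwise. Equivalently,
\begin{equation}\label{eq:res}
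\sum_{g\le e}\frac1{c(g)}=\frac1{\Psi(e)} .
\end{equation}
Let $\Ceff$ be the effective conductance from $\rt$ to infinity for these conductances. We refer to \cite{LP} for electrical networks.

\begin{theorem}\label{th:exact}
Every GORW satisfies $\bP(T=\infty)\le2\Ceff$. If there is $K\ge1$ such that $A(e)\le KR(e)$ for all $e$, then
\[
\exp(-10K)\,\Ceff\le\bP(T=\infty)\le2\Ceff,
\]
so that $\X$ is transient if and only if $\Ceff>0$.
\end{theorem}

A lower bound of this form was proved in \cite{CKS} under \eqref{eq:cks}. The new points are the upper bound and the one-sided hypothesis.

\begin{corollary}\label{cor:biased}
Let $\beta>1$, $\delta>0$, $w_e=\beta^{-|e|}$ and $\delta_e=\delta\beta^{-|e|}$. Put $d=1+\delta(\beta-1)$. Then $\X$ is transient if and only if the network with conductances $d^{-|e|}$ is transient. In particular, $\X$ is recurrent on almost every Galton--Watson tree with mean offspring $d$.
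\end{corollary}

The last assertion was predicted by Collevecchio, Holmes and Kious \cite[Remark 1.6]{CHK}, whose parameters are $u_1=1/\beta$ and $u_0=1/(\delta\beta)$.

These results do not decide every case in which $RT^*=1$ and $A/R$ is unbounded. Proposition \ref{prop:cap} in Section \ref{sec:cap} gives a necessary and sufficient condition which covers those cases too, but it is a variational condition and is less explicit.

\section{Features of the number \texorpdfstring{$RT^*$}{RT*}}

In this section we prove Proposition \ref{prop:compare}. For $o\le u\le v$, let
\[
\Lambda(u,v)=\sum_{g:\,u<g^+\le v}\frac{R(u)}{R(g^-)}\big(1-\psi(g)\big)
=R(u)\sum_{g:\,u<g^+\le v}\int_0^{a_g}\frac{dt}{(R(g^-)+t)^2}.
\]

\begin{lemma}\label{lem:Lambda}
Under \eqref{eq:eta}, we have $\Lambda(u,v)\le5(K+\eta S(u))$.
\end{lemma}

\begin{proof}
Put $m=R(u)$, $\kappa_0=K+\eta S(u)$ and $x_0=\kappa_0m\ge A(u)$. Write $x\in[A(u),A(v))$ as $x=A(g^-)+t$, with $g$ on the path from $u$ to $v$ and $0\le t<a_g$. Set
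\[
\rho(x)=R(g^-)+t,\qquad \kappa(x)=K+\eta S(g^-)+\eta\log\big(1+t/R(g^-)\big).
\]
Then $\Lambda(u,v)=m\int\rho(x)^{-2}dx$. The function $\kappa$ is continuous, starts at $\kappa_0$, and has piecewise derivative $\eta/\rho$. We have $\rho\ge m$, and also $\rho(x)\ge x/\kappa(x)$ by \eqref{eq:eta} and because $\kappa\ge1$.

The first bound gives $\kappa(x)\le(1+\eta)\kappa_0$ for $x\le x_0$. The second gives $\kappa'/\kappa\le\eta/x$, and so $\kappa(x)\le(1+\eta)\kappa_0(x/x_0)^\eta$ for $x\ge x_0$. Therefore
\[
\Lambda(u,v)\le\frac{x_0}m+m(1+\eta)^2\kappa_0^2\int_{x_0}^\infty\Big(\frac x{x_0}\Big)^{2\eta}\frac{dx}{x^2}
=\kappa_0\Big(1+\frac{(1+\eta)^2}{1-2\eta}\Big)\le5\kappa_0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compare}]
Let $p$ be as in \eqref{eq:Psip}. For $2\le n\le N$, the Cauchy--Schwarz inequality gives $1/R^p_{n-1}\le\hat s_n/R_{n-1}$, where
\[
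\hat s_n=\frac1{R_{n-1}}\sum_{k<n}s_kr_k=s_n+\sum_{l<n}p_l\frac{R_l}{R_{n-1}} .
\]
With $y=a_n/R_{n-1}$, concavity of the logarithm bounds the $n$-th term of $S(p)$ by
\[
s_n\log\Big(1+\frac{y\hat s_n}{s_n}\Big)\le s_n\log(1+y)+(\hat s_n-s_n)\frac y{1+y}.
\]
Here $1+y=1/\psi(e_n)$. Summing over $n$ and using Lemma \ref{lem:Lambda}, we get
\[
S(p)\le\sum_lp_l\big(S(e_l)+\Lambda(e_l^+,e_N^+)\big)\le\sum_lp_l\big((1+5\eta)S(e_l)+5K\big).
\]
Let $f\in\Pi^*$. By \eqref{eq:soft}, every ray then contains an edge with $f(e)\ge\exp(-5K)\Psi(e)^{1+5\eta}$. Taking the first such edge on each ray gives a cutset. Hence
\[
H_\lambda\ge\exp(-5K\lambda)\inf_{\pi\in\Pi}\sum_{e\in\pi}\Psi(e)^{\lambda(1+5\eta)},
\]
which proves the proposition.
\end{proof}

\section{Applications}

Here we derive Theorem \ref{th:orrw} and the two corollaries from Theorems \ref{th:main} and \ref{th:exact}.

\begin{proof}[Proof of Theorem \ref{th:orrw}]
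We have $A=\delta R$, so Theorem \ref{th:exact} applies. If $|e|=n\ge2$, then $\psi(e)=(n-1)/(n-1+\delta)$. Thus $\Psi(e)\asymp n^{-\delta}$ and $c(e)\asymp n^{1-\delta}$, with constants depending only on $\delta$. We conclude by Rayleigh's monotonicity principle. On a spherically symmetric tree, the conductances $|e|^{1-\delta}$ give effective resistance $\sum_nn^{\delta-1}/|E_n|$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:biased}]
Again $A=\delta R$. If $|e|=n\ge2$, then $\psi(e)=(1-\beta^{1-n})/(d-\beta^{1-n})$, so $c(e)\asymp\Psi(e)\asymp d^{-n}$. On a Galton--Watson tree with mean offspring $d$, the martingale $|E_n|d^{-n}$ is almost surely bounded, and the Nash-Williams criterion gives recurrence.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:growing}]
If $\gamma<1$, then $R_n\sim n^{1-\gamma}/(\delta(1-\gamma))$ and $S(e_n)\sim\delta(1-\gamma)n^\gamma/\gamma$. If $\gamma=1$, then $R_n\to\infty$ and $S(e_n)=o(n)$. By spherical symmetry $RT=\lim_n\log|E_n|/S(e_n)$, which gives the stated values of $RT$.

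Let $\kappa=\delta/\gamma$ if $\gamma<1$, and $\kappa=\log(1+\delta)$ if $\gamma=1$. We must show that $RT^*=b/\kappa$.

\emph{Upper bound.} Let $\lambda>b/\kappa$, and choose $\kappa'<\kappa$ with $\lambda\kappa'>b$. For $\eps\in(0,1)$ let $f(e)=\eps\exp(-\kappa'|e|^\gamma)$, so that $\sum_ef(e)^\lambda=O(\eps^\lambda)$. On any ray, define $p$ by $s_n=n^{-\gamma}\one_{n\le N}$. Then $R^p_n=n/\delta$ and, as $N\to\infty$,
\[
S(p)=\sum_{n=2}^Nn^{-\gamma}\log\Big(1+\frac{\delta n^\gamma}{n-1}\Big)\sim\kappa\gamma\log N,
\]
while $\sum_np_nn^\gamma=\sum_ns_n(n^\gamma-(n-1)^\gamma)\sim\gamma\log N$. So \eqref{eq:soft} holds for large $N$. Hence $f\in\Pi^*$ and $H_\lambda=0$.

\emph{Lower bound.} Let $\lambda<b/\kappa$, and choose $\kappa'>\kappa$ with $\lambda\kappa'<b$. For any $p$, Cauchy--Schwarz gives $n^2\le R^p_n\sum_{k\le n}\delta k^\gamma s_k$. This yields the Hardy-type inequality
\[
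\sum_{n=2}^N\frac1{R^p_{n-1}}\le\delta\sum_ks_kk^\gamma\sum_{n\ge k}n^{-2}\le\delta\sum_ks_k(k^{\gamma-1}+k^{\gamma-2}).
\]
In \eqref{eq:Psip}, use $\log(1+x)\le x$ if $\gamma<1$, and $\log(1+x)\le\kappa+(x-\delta)/(1+\delta)$ if $\gamma=1$. We obtain $S(p)\le1+\sum_ks_ky_k$, with $y_k=\delta(k^{\gamma-1}+k^{\gamma-2})$ in the first case and $y_k=\kappa+1/k$ in the second. In both cases $y_1+\dots+y_n\sim\kappa n^\gamma$. So there is a constant $C$ such that
\[
S(p)\le C+\kappa'\sum_np_nn^\gamma\qquad\text{for all }p.
\]
Now let $f\in\Pi^*$ with $F=\sum_ef(e)^\lambda<\infty$. For a uniformly chosen ray, $\sum_n|E_n|f(e_n)^\lambda$ has mean $F$. So there is a ray on which $f(e_n)^\lambda\le F/|E_n|$ for all $n$. Applying \eqref{eq:soft} to this ray gives
\[
\log F\ge\sum_np_n\log|E_n|-\lambda S(p)\ge\inf_n\big(\log|E_n|-\lambda\kappa'n^\gamma\big)-\lambda C>-\infty .
\]
Hence $H_\lambda>0$.
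\end{proof}

\section{Local times}\label{sec:local}

We use Rubin's construction \cite{Dav}, as in \cite{CHK,CKS}. Attach independent point processes $\mathcal P(u,u')$ on $(0,\infty)$ to the oriented edges, as follows. The process $\mathcal P(e^+,e^-)$ is Poisson with rate $\delta_e$. The first point of $\mathcal P(e^-,e^+)$ is exponential with rate $w_e$, and its later gaps are independent exponentials with rate $\delta_e$. A particle at $u$ jumps to $u'$ when the total time it has spent at $u$ reaches a point of $\mathcal P(u,u')$. By the memoryless property, its jump chain is $\X$.

Let $L(o)$ be the first point of $\mathcal P(o,\rt)$. For $|e|\ge2$, let $N_e$ be the number of points of $\mathcal P(e^-,e^+)$ in $[0,L(e^-)]$. Let $L(e^+)$ be the $N_e$-th point of $\mathcal P(e^+,e^-)$, with $L(e^+)=0$ if $N_e=0$. The vertices with $L>0$ form a subtree containing $o$. Along a given path we write $L_n=L(e_n^+)$. Let
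\[
\mathcal A_N=\{L(v)>0\text{ for some }v\text{ with }|v|=N\}.
\]

\begin{lemma}\label{lem:escape}
Almost surely, $T=\infty$ if and only if $L>0$ along some ray. In particular, $\bP(\mathcal A_N)$ decreases to $\bP(T=\infty)$.
\end{lemma}

\begin{proof}
We claim that the time spent at $v$ before the return to $\rt$ is at most $L(v)$, with equality if $T<\infty$. This is clear for $v=o$. If it holds for $e^-$, the particle jumps from $e^-$ to $e^+$ at most $N_e$ times before $T$. It jumps back at each point of $\mathcal P(e^+,e^-)$, so it spends at most $L(e^+)$ at $e^+$. If $T<\infty$, there are exactly $N_e$ jumps in each direction, and equality holds.

Thus, if $T<\infty$, only finitely many vertices have $L>0$. If $T=\infty$, the claim shows that each edge is crossed finitely often. So infinitely many vertices are visited, and they have $L>0$. K\"onig's lemma concludes the proof.
\end{proof}

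Distinct edges use independent point processes, so $(L(v))_{v\ge o}$ is a Markov chain indexed by the tree, with $0$ absorbing. Write $P_eh(x)=\bE[h(L(e^+))\mid L(e^-)=x]$. If $h$ is bounded and $h(0)=0$, conditioning on the first point of $\mathcal P(e^-,e^+)$ gives
\begin{equation}\label{eq:kernel}
\begin{gathered}
P_eh(x)=\int_0^xw_e\exp(-w_et)\,\tilde h(x-t)\,dt,\\
\tilde h(x)=\exp(-\delta_ex)\sum_{n\ge0}\frac{(\delta_ex)^n}{n!}h_n,\qquad
h_n=\int_0^\infty h(r_ey)\frac{y^n}{n!}\exp(-y)\,dy .
\end{gathered}
\end{equation}
Let $\mathcal H$ be the class of bounded nondecreasing functions on $[0,\infty)$ which vanish at $0$. Denote by $\av hm$ the integral of $h$ against the exponential law of mean $m$.

\begin{lemma}\label{lem:kernel}
Let $h\in\mathcal H$ and $|e|\ge2$.
\begin{enumerate}
\item $P_eh$ is continuous and belongs to $\mathcal H$.
\item For every $m>0$,
\begin{equation}\label{eq:exp}
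\av{P_eh}m=\frac m{m+a_e}\av h{m+r_e}.
\end{equation}
\item If $h$ is positive and log-concave on $(0,\infty)$, then so is $P_eh$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sequence $(h_n)$ is nonnegative, bounded and nondecreasing, and hence so is $\tilde h$. The claim follows from \eqref{eq:kernel}.

(2) An exponential variable of mean $m$ exceeds the first point of $\mathcal P(e^-,e^+)$ with probability $m/(m+a_e)$. Given this, the excess is exponential of mean $m$, so $N_e$ is geometric on $\{1,2,\dots\}$ with mean $1+\delta_em$. Then $L(e^+)$ is a geometric sum of exponentials of mean $r_e$, so it is exponential of mean $m+r_e$.

(3) Convolutions of log-concave functions are log-concave \cite{Pre}. We first recall why $(h_n)$ is a log-concave sequence, a classical fact (see \cite{Bor}). The function $\phi(y)=h(r_ey)\exp(-y)\one_{y>0}$ is log-concave, and hence so is $\Phi_n(x)=\int_x^\infty\phi(y)(y-x)^n/n!\,dy$. We have $\Phi_n(0)=h_n$ and $\Phi_{n+1}'=-\Phi_n$. For $n\ge1$, the inequality $(\Phi_{n+1}')^2\ge\Phi_{n+1}\Phi_{n+1}''$ at $0$ reads $h_n^2\ge h_{n+1}h_{n-1}$. So $h_{n+1}/h_n$ is nonincreasing.

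Next, $(\log\tilde h)'(x)=-\delta_e+\delta_e\sum_n\pi_x(n)h_{n+1}/h_n$, where $\pi_x$ is the probability measure proportional to $h_n(\delta_ex)^n/n!$. The measures $\pi_x$ have monotone likelihood ratios, so they increase stochastically with $x$. Thus $\tilde h$ is log-concave, and so is its convolution \eqref{eq:kernel} with an exponential density.
\end{proof}

Since $L(o)$ is exponential of mean $R(o)$, iterating \eqref{eq:exp} gives
\begin{equation}\label{eq:law}
\bP(L(v)>y)=\Psi(v)\exp(-y/R(v)),\qquad y\ge0.
\end{equation}
This exponential law also appears in \cite{CKS}.

\section{Recurrence in Theorem \ref{th:main}: the case \texorpdfstring{$RT^*<1$}{RT*<1}}

If $RT^*<1$ then $H_1=0$, so recurrence follows from the next proposition. Its proof discards, at each edge $e$, the largest values of $L(e^+)$ up to a total probability $f(e)$, and shows that nothing is left at infinity.

\begin{proposition}
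For every $f\in\Pi^*$, we have $\bP(T=\infty)\le\sum_ef(e)$.
\end{proposition}

\begin{proof}
We define thresholds $\tau(e)\in[0,\infty]$ by induction on $|e|$. Let
\[
\mathcal D_e=\{L(g^+)\le\tau(g)\text{ for all }g<e\},\qquad G_e(y)=\bP(\mathcal D_e,\ L(e^+)>y),
\]
and $\tau(e)=\inf\{y\ge0:G_e(y)\le f(e)\}$. By \eqref{eq:law}, $G_e$ is continuous on $[0,\infty)$ and tends to $0$. Therefore
\begin{gather}
\bP\big(\mathcal D_e,\ L(e^+)>\tau(e)\big)\le f(e),\label{eq:removed}\\
\bP\big(\mathcal D_e,\ y<L(e^+)\le\tau(e)\big)=(G_e(y)-f(e))_+ .\label{eq:kept}
\end{gather}
It suffices to show that every ray contains an edge with $\tau(e)=0$. Indeed, a ray along which $L>0$ then has a first edge with $L(e^+)>\tau(e)$. The result follows from Lemma \ref{lem:escape}, \eqref{eq:removed} and a union bound.

Fix a ray, a measure $p$ on it satisfying \eqref{eq:soft}, and the last edge $e_N$ of its support. We prove by induction on $n\le N$ that, for all $y\ge0$,
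\begin{equation}\label{eq:ind}
G_{e_n}(y)\le Q_n\exp\Big(-\frac y{s_nR^p_n}\Big),\quad\text{where }\ Q_n^{s_n}=\prod_{k\le n}(\psi_k^p)^{s_k}\prod_{k<n}f(e_k)^{-p_k}.
\end{equation}
Note that $f(e_k)>0$ whenever $p_k>0$. The case $n=1$ is \eqref{eq:law}.

Assume \eqref{eq:ind} for some $n<N$. Put $q=s_n/s_{n+1}\ge1$ and $m=s_{n+1}R^p_n$. Since $(z-f(e_n))_+\le z^qf(e_n)^{1-q}$ for $z\ge0$, we have
\[
(G_{e_n}(x)-f(e_n))_+\le Q\exp(-x/m),\qquad Q=Q_n^qf(e_n)^{1-q}.
\]
The function $h=P_{e_{n+1}}\one_{(y,\infty)}$ is continuous and lies in $\mathcal H$. By the Markov property, \eqref{eq:kept} and \eqref{eq:exp},
\begin{align*}
G_{e_{n+1}}(y)&=\bE\big[h(L_n);\mathcal D_{e_{n+1}}\big]=\int_0^\infty(G_{e_n}(x)-f(e_n))_+\,dh(x)\\
&\le Q\av hm=Q\,\psi^p_{n+1}\exp\Big(-\frac y{m+r_{n+1}}\Big).
\end{align*}
As $m+r_{n+1}=s_{n+1}R^p_{n+1}$ and $Q\psi^p_{n+1}=Q_{n+1}$, the induction is complete.

Finally, $s_N=p_N$, so \eqref{eq:soft} says that $Q_N\le f(e_N)$. Hence $G_{e_N}(0)\le f(e_N)$, that is, $\tau(e_N)=0$.
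\end{proof}

\section{Transience in Theorem \ref{th:main}: the case \texorpdfstring{$RT^*>1$}{RT*>1}}

We prove the lower bound in \eqref{eq:main}, which implies transience when $RT^*>1$. Fix $\lambda>1$ with $H_\lambda>0$, and fix $N\ge1$. We bound $\bP(\mathcal A_N)$ from below by a second moment argument. The sum will run over pairs made of a path and a bound on how strongly we may condition the local times along it.

Let $\omega_k=\exp\big(-\lambda((k-1)_+)^2\big)$ for $k\ge0$, and choose $J\ge1$ such that $\omega_J|E_N|<H_\lambda/2$.

\begin{definition}
A \emph{schedule} is a pair $z=(v,j)$, where $|v|=N$ and $j=(j_1,\dots,j_N)$ is a nondecreasing sequence in $\{0,\dots,J-1\}$. Let $e_1,\dots,e_N$ be the path to $v$. An index $n$ is a \emph{checkpoint} if $n=N$ or $j_n<j_{n+1}$. The schedule is \emph{feasible} if
\begin{equation}\label{eq:feasible}
S(p)\le\sum_np_nj_n^2
\end{equation}
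for every probability measure $p$ on $\{e_n:n\text{ is a checkpoint}\}$.
\end{definition}

Let $\mathcal Z$ be the finite set of feasible schedules. For $|e|\le N$ and $0\le k<J$, let
\[
B(e,k)=\{(v,j)\in\mathcal Z:\ e^+\le v,\ j_{|e|}\ge k\}.
\]

\subsection{A measure on feasible schedules}
The following lemma, of Frostman type, takes the place of the max-flow min-cut theorem. The sets $B(e,k)$ overlap without being nested, so we combine linear programming duality with the standard device of rounding by a random shift.

\begin{lemma}\label{lem:frostman}
There is a measure $\nu$ on $\mathcal Z$ with total mass $|\nu|\ge H_\lambda/2$ such that $\nu(B(e,k))\le2^{k+1}\omega_k$ for all $e$ and $k$.
\end{lemma}

\begin{proof}
Suppose not. By duality, there are numbers $x(e,k)\ge0$ such that
\[
\sum_{e,k}2^{k+1}\omega_k\,x(e,k)<\frac{H_\lambda}2,\qquad
\sum_{(e,k):\,z\in B(e,k)}x(e,k)\ge1\quad\text{for all }z\in\mathcal Z.
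\]
Put $Y_k(u)=2^{k+1}\sum_{g^+\le u}x(g,k)$, and let $U$ be uniform on $[0,1)$. For $k<J$, let $F_k$ be the set of edges $e$ with $|e|\le N$ such that the interval $(Y_k(e^-),Y_k(e^+)]$ meets $U+\mathbb Z$. An edge $e$ lies in $F_k$ with probability at most $2^{k+1}x(e,k)$. So we can fix $U$ such that $\sum_{k<J}\omega_k|F_k|<H_\lambda/2$. As $\omega_0=1\ge H_\lambda$, the set $F_0$ is empty.

Let $(v,j)\in\mathcal Z$. Since $\sum_{k<J}2^{-k-1}<1$, there is $k<J$ with $\sum_{n:j_n\ge k}x(e_n,k)\ge2^{-k-1}$. The edges in this sum are consecutive, so their intervals form a half-open interval of length at least $1$. Hence
\begin{equation}\label{eq:hit}
\text{every feasible schedule has $e_n\in F_k$ for some $n$ and some $k\le j_n$.}
\end{equation}

Set $F_J=E_N$ and $t(e)=\min\{k:e\in F_k\}\in\{1,\dots,J,\infty\}$. Define $f(e)=\exp(-(t(e)-1)^2)$. Then
\[
\sum_ef(e)^\lambda\le\sum_{k\le J}\omega_k|F_k|<H_\lambda .
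\]
We obtain a contradiction by showing that $f\in\Pi^*$. Given a ray, let $j_n=\min_{n\le i\le N}t(e_i)-1$ for $n\le N$. Then $(e_N^+,j)$ is a schedule, and by \eqref{eq:hit} it is not feasible. So some $p$ carried by its checkpoints has $S(p)>\sum_np_nj_n^2$. At a checkpoint we have $j_n=t(e_n)-1$, that is, $j_n^2=-\log f(e_n)$. Thus $p$ satisfies \eqref{eq:soft}.
\end{proof}

\subsection{Following one schedule}
We first show that, for log-concave functions, truncation costs little more than taking a fractional power.

\begin{lemma}\label{lem:trunc}
Let $g\in\mathcal H$ be continuous, and positive and log-concave on $(0,\infty)$. Let $D,m>0$ and $\eps\in(0,1)$. Then there is $\sigma\in(0,1]$ such that
\[
\av{\min(D,g)}m\ge D^{1-\sigma}\big(\eps\av g{(1-\eps)\sigma m}\big)^\sigma .
\]
\end{lemma}

\begin{proof}
By scaling, take $D=m=1$. Let $h=\min(1,g)$ and $I=\av h1$. Since $h$ is nondecreasing, $h(x)\le I\exp(x)$. We claim that, for some $\sigma\in(0,1]$,
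\begin{equation}\label{eq:tangent}
g(x)^\sigma\le I\exp(x)\qquad\text{for all }x>0 .
\end{equation}
If $g\le1$, take $\sigma=1$. Otherwise $g(x_0)=1$ for some $x_0>0$, and then $\exp(-x_0)\le I$. By concavity, $\log g(x)\le\kappa(x-x_0)$ for some $\kappa>0$ and all $x>0$. If $\kappa\ge1$, then $\sigma=1/\kappa$ works. If $\kappa<1$, then $\sigma=1$ works, because $g=h$ on $(0,x_0]$ and $g(x)\le\exp(x-x_0)$ for $x>x_0$.

Integrating the bound on $g$ given by \eqref{eq:tangent} yields $\av g{(1-\eps)\sigma}\le I^{1/\sigma}/\eps$.
\end{proof}

\begin{lemma}\label{lem:path}
For every $\alpha>1$ there is $c>0$, depending only on $\alpha$, with the following property. For every feasible schedule $z=(v,j)$ there is a nonnegative function $Z_z$ of $L_1,\dots,L_N$, vanishing when $L_N=0$, such that
\[
\bE[Z_z]=c,\qquad\bE[Z_z\mid L_1,\dots,L_n]\le\exp(\alpha j_n^2)\quad\text{for }1\le n\le N.
\]
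\end{lemma}

\begin{proof}
Let $n_1<\dots<n_\ell=N$ be the checkpoints, and let $n_0=0$. On the block $n_{i-1}<n\le n_i$, the number $j_n^2$ takes a constant value $b_i\ge(i-1)^2$. Put $D_i=\exp(\alpha b_i)$. Starting from $h_\ell=D_\ell\one_{(0,\infty)}$, define for $i=\ell-1,\dots,1$
\[
g_i=P_{e_{n_i+1}}\cdots P_{e_{n_{i+1}}}h_{i+1},\qquad h_i=\min(D_i,g_i).
\]
By Lemma \ref{lem:kernel}, each $g_i$ satisfies the hypotheses of Lemma \ref{lem:trunc}. With $0/0=0$, let
\[
Z=h_\ell(L_N)\prod_{i<\ell}\frac{h_i(L_{n_i})}{g_i(L_{n_i})}.
\]
For $n_{i-1}<n\le n_i$, the Markov property gives
\[
\bE[Z\mid L_1,\dots,L_n]=\bE[h_i(L_{n_i})\mid L_n]\prod_{k<i}\frac{h_k(L_{n_k})}{g_k(L_{n_k})}\le D_i .
\]
In particular $\bE[Z]=\bE[h_1(L_{n_1})]$. It remains to prove that $\bE[Z]\ge c$, for then $Z_z=cZ/\bE[Z]$ has the required properties.

Fix $\eps\in(0,1)$ with $(1-\eps)^{-1}<\alpha$, and let $\eps_i=\eps/(2i^2)$. Then $\prod_i(1-\eps_i)\ge1-\eps$. We define numbers $m_n$ and $s_n$ for $n\le N$, starting from $m_1=0$ and $s_1=1$. If $n$ is not a checkpoint, set $m_{n+1}=m_n+r_n$ and $s_{n+1}=s_n$. If $n=n_i<N$, let $\sigma_i$ be given by Lemma \ref{lem:trunc} for $g_i$, $D_i$, $m_n+r_n$ and $\eps_i$, and set
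\[
m_{n+1}=(1-\eps_i)\sigma_i(m_n+r_n),\qquad s_{n+1}=\sigma_is_n .
\]
With $s_{N+1}=0$, the numbers $p_n=s_n-s_{n+1}$ define a probability measure $p$ carried by the checkpoints. By induction on $n$,
\begin{equation}\label{eq:mn}
m_n\ge s_nR^p_{n-1}\prod_{i:\,n_i<n}(1-\eps_i)\ge(1-\eps)s_nR^p_{n-1}.
\end{equation}

Let $I_i=\av{h_i}{m_{n_i}+r_{n_i}}$. By \eqref{eq:law}, $\bE[Z]=I_1\prod_{n=2}^{n_1}m_n/(m_n+a_n)$. Moreover $I_\ell=D_\ell$. For $i<\ell$, Lemma \ref{lem:trunc} and \eqref{eq:exp} give
\[
I_i\ge D_i^{1-\sigma_i}\Big(\eps_iI_{i+1}\prod_{n=n_i+1}^{n_{i+1}}\frac{m_n}{m_n+a_n}\Big)^{\sigma_i}.
\]
Raising this to the power $s_{n_i}$ and iterating, we obtain
\[
\log\bE[Z]\ge\sum_{i=1}^\ell p_{n_i}\Big(\alpha b_i-\sum_{k<i}\log\frac1{\eps_k}\Big)-\sum_{n=2}^Ns_n\log\Big(1+\frac{a_n}{m_n}\Big).
\]
By \eqref{eq:mn} and concavity of the logarithm, the last sum is at most $S(p)/(1-\eps)$. By feasibility, $S(p)\le\sum_ip_{n_i}b_i$. Hence
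\[
\log\bE[Z]\ge\inf_{i\ge1}\Big\{\Big(\alpha-\frac1{1-\eps}\Big)(i-1)^2-\sum_{k<i}\log\frac{2k^2}\eps\Big\}.
\]
The right-hand side is finite and depends only on $\alpha$.
\end{proof}

\subsection{The second moment}

\begin{proof}[Proof of the lower bound in \eqref{eq:main}]
Take $\alpha=(1+\lambda)/2$, and let $\nu$, $c$ and $Z_z$ be given by Lemmas \ref{lem:frostman} and \ref{lem:path}. The variable $W=\sum_z\nu(z)Z_z$ vanishes outside $\mathcal A_N$ and has mean $c|\nu|$.

For $z=(v,j)$ and $z'=(v',j')$, put $n=|v\wedge v'|$ and $k(z,z')=\min(j_n,j'_n)$. Given the values of $L$ on the path to $v\wedge v'$, the variables $Z_z$ and $Z_{z'}$ are independent (if $v=v'$, both are determined). One of their conditional means is at most $\exp(\alpha k(z,z')^2)$, and the other has expectation $c$. So
\[
\bE[Z_zZ_{z'}]\le c\exp\big(\alpha k(z,z')^2\big).
\]

Let $e(z,k)$ be the first edge $e_i$ on the path of $z$ with $j_i\ge k$. If $k(z,z')\ge k$, then $e(z,k)$ and $e(z',k)$ both exist and lie on the path to $v\wedge v'$. If $e(z',k)\le e(z,k)$, then $z'\in B(e(z,k),k)$. Otherwise the same holds with $z$ and $z'$ exchanged. Therefore
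\[
(\nu\otimes\nu)\{k(z,z')\ge k\}\le2|\nu|\,2^{k+1}\omega_k .
\]
It follows that $\bE[W^2]\le Cc|\nu|$, where $C=\sum_{k\ge0}2^{k+2}\omega_k\exp(\alpha k^2)$ is finite because $\alpha<\lambda$. Hence
\[
\bP(\mathcal A_N)\ge\frac{\bE[W]^2}{\bE[W^2]}\ge\frac{c|\nu|}C\ge\frac c{2C}H_\lambda .
\]
The constant $c/(2C)$ depends only on $\lambda$. We let $N\to\infty$ and apply Lemma \ref{lem:escape}.
\end{proof}

\section{Link with percolation: proof of Theorem \ref{th:exact}}

Consider the percolation in which each edge $e$ is open with probability $\psi(e)$, independently of the others. Lyons \cite{L92} (see also \cite{Mar}) proved that the root lies in an infinite cluster with probability between $\Ceff$ and $2\Ceff$, where the conductances are those determined by \eqref{eq:res}. We show that the escape probability of the walk is at most this percolation probability.

\begin{proof}[Proof of the upper bound]
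Fix $N$. For $1\le|v|\le N$, let $q_v(x)$ be the probability, given $L(v)=x$, that $L(v')>0$ for some $v'\ge v$ with $|v'|=N$. Then $q_v=\one_{(0,\infty)}$ if $|v|=N$, and otherwise
\begin{equation}\label{eq:q}
1-q_v=\prod_{e:\,e^-=v}(1-P_eq_{e^+}).
\end{equation}
By Lemma \ref{lem:kernel} and induction, $q_v\in\mathcal H$, and the factors in \eqref{eq:q} are nonnegative and nonincreasing. Put $y_v=\av{q_v}{R(v)}$. Chebyshev's association inequality and \eqref{eq:exp} give
\[
1-y_v\ge\prod_{e:\,e^-=v}\big(1-\av{P_eq_{e^+}}{R(v)}\big)=\prod_{e:\,e^-=v}\big(1-\psi(e)y_{e^+}\big).
\]
In the percolation, the probabilities that $v$ is joined to one of its descendants in generation $N$ satisfy this relation with equality. Like $y_v$, they equal $1$ when $|v|=N$. By backward induction they dominate $y_v$. Since $y_o=\bP(\mathcal A_N)$, Lemma \ref{lem:escape} and Lyons' theorem give $\bP(T=\infty)\le2\Ceff$.
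\end{proof}

\begin{proof}[Proof of the lower bound]
We follow the quasi-independence argument of \cite{CKS}, with Lemma \ref{lem:Lambda} in place of their two-sided estimate. Let $v\ne v'$ be in generation $N$, and put $u=v\wedge v'$ and $m=R(u)$. The function $h(x)=\bP(L(v)>0\mid L(u)=x)$ is the distribution function of a variable $\xi$ with values in $[0,\infty]$. Define $h'$ and $\xi'$ in the same way from $v'$, with $\xi'$ independent of $\xi$. Since a maximum is at least an average,
\[
\av{hh'}m=\bE\big[\exp(-\max(\xi,\xi')/m)\big]\le\av h{2m}\av{h'}{2m}.
\]
By \eqref{eq:exp} we have $\av hm=\Psi(v)/\Psi(u)$. By \eqref{eq:exp} again, and Lemma \ref{lem:Lambda} with $\eta=0$,
\[
\frac{\av h{2m}}{\av hm}=\prod_{u<g^+\le v}\Big(1+\frac{ma_g}{R(g^-)(R(g^-)+m+a_g)}\Big)\le\exp\Lambda(u,v)\le\exp(5K).
\]
The same holds for $h'$. Together with \eqref{eq:law}, this gives
\[
\bP(L(v)>0,\ L(v')>0)\le\exp(10K)\frac{\Psi(v)\Psi(v')}{\Psi(v\wedge v')},
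\]
which is also true when $v=v'$.

For a probability measure $\mu$ on generation $N$, let $W=\sum_v\mu(v)\one_{L(v)>0}/\Psi(v)$. Then $\bE[W]=1$ and, by \eqref{eq:res},
\[
\exp(-10K)\,\bE[W^2]\le\sum_{v,v'}\frac{\mu(v)\mu(v')}{\Psi(v\wedge v')}=\sum_{|e|\le N}\frac{\mu\{v:v\ge e^+\}^2}{c(e)} .
\]
By Thomson's principle, the minimum over $\mu$ of the last sum is the effective resistance from $\rt$ to generation $N$, which is at most $1/\Ceff$. So $\bP(\mathcal A_N)\ge\exp(-10K)\Ceff$ for all $N$.
\end{proof}

\section{The critical case for arbitrary weights}\label{sec:cap}

The recurrent walks of Corollary \ref{cor:growing} with $RT>1$ have $\Ceff>0$. So the equivalence in Theorem \ref{th:exact} does not extend to all weights. It does extend if the flow in Thomson's principle may depend on the local times. Let
\[
\mathrm{Cap}_N=\sup\frac{\bE[W]^2}{\bE[W^2]} .
\]
Here the supremum is over nonzero sums $W=\sum_{|v|=N}Z_v$, where $Z_v$ is a bounded nonnegative function of $(L(u))_{o\le u\le v}$ which vanishes when $L(v)=0$.

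\begin{proposition}\label{prop:cap}
For every GORW, $\mathrm{Cap}_N\le\bP(\mathcal A_N)\le2\,\mathrm{Cap}_N$. Hence $\X$ is transient if and only if $\inf_N\mathrm{Cap}_N>0$.
\end{proposition}

The proof carries Marchal's form \cite{Mar} of Lyons' bound over from independent percolation to Markov chains indexed by a tree.

\begin{proof}
The first inequality is Cauchy--Schwarz. For the second, we define functions $C_v$ and variables $W_v$ by backward induction. If $|v|=N$, let $C_v=\one_{(0,\infty)}$ and $W_v=\one_{L(v)>0}$. If $1\le|v|<N$, put $\chi_e=P_eC_{e^+}<1$ for each edge with $e^-=v$, and set
\[
\frac{C_v}{1-C_v}=\sum_{e:\,e^-=v}\frac{\chi_e}{1-\chi_e},\qquad
W_v=\sum_{e:\,e^-=v}\frac{1-C_v(L(v))}{1-\chi_e(L(v))}\,W_{e^+}.
\]
We claim that $\bE[W_v\mid L(v)]=\bE[W_v^2\mid L(v)]=C_v(L(v))$. Assume this for the children of $v$. Given $L(v)$, the variables $W_{e^+}$ are then independent, with mean $\chi_e$ and variance $\chi_e(1-\chi_e)$. So $W_v$ has conditional mean $C_v$ and conditional variance $C_v(1-C_v)$, which proves the claim. Since $W_o$ is one of the sums allowed in the definition of $\mathrm{Cap}_N$, we get $\mathrm{Cap}_N\ge\bE[C_o(L(o))]$.

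Let $G(t)=1-\exp(-2t/(1-t))$ on $[0,1]$, with $G(1)=1$. In terms of $y=t/(1-t)$, its derivative is $2(1+y)^2\exp(-2y)$, which decreases from $2$. So $G$ is concave and $G(t)\le2t$. We show that $q_v\le G\circ C_v$, with $q_v$ as in \eqref{eq:q}. This is clear if $|v|=N$. If it holds for the children of $v$, then $P_eq_{e^+}\le G\circ\chi_e$ by Jensen's inequality, and
\[
1-q_v\ge\prod_{e:\,e^-=v}\exp\Big(-\frac{2\chi_e}{1-\chi_e}\Big)=1-G\circ C_v .
\]
Therefore $\bP(\mathcal A_N)=\bE[q_o(L(o))]\le2\bE[C_o(L(o))]\le2\,\mathrm{Cap}_N$.
\end{proof}

\end{document}
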